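\documentclass{llncs}

\title{Optimal Searching in Totally Monotone Partial Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The row minima of a totally monotone matrix can be found in linear
time. If each column is defined only on an interval of rows, Klawe
showed in 1990 that $\Omega(n\alpha(n))$ entries may have to be
inspected, while the best deterministic upper bound has remained
$O(n\log n)$. We close this gap with a deterministic algorithm that uses
$O(m+n\alpha(m))$ time on $m$ rows and $n$ columns. If all columns end
in the last row, the time is $O(m+n)$. As a consequence, the lower
envelope of $n$ presorted line segments can be constructed in optimal
$O(n\alpha(n))$ time.
\end{abstract}

\section{Introduction}

Many problems in computational geometry and dynamic programming come
down to finding the smallest entry in each row of a matrix that is too
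large to be written down, but whose entries can be computed when needed.
This can often be done quickly because two columns change their relative
order at most once, and in a known direction, as do lines sorted by
slope. Such a matrix is called totally monotone.

The matrices that arise in applications often have blank entries, since
a candidate may be available for only some of the rows. Geometrically,
the lines become rays or segments. A column then eliminates another only
on the rows where both are present, and the linear-time algorithm for
full matrices no longer applies. In this paper we determine the
complexity of the problem when the defined entries of each column are
consecutive.

\paragraph{Previous results.}
We consider partial matrices $A$ with $m$ rows and $n$ columns. Such a
matrix is \emph{totally monotone} if $A[i,j]>A[i,k]$ implies
$A[i',j]>A[i',k]$ whenever $i<i'$, $j<k$ and all four entries are
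defined. It is a \emph{v-matrix} if the defined entries of each column
are consecutive, and a \emph{skyline matrix} if in addition every column
ends in the last row. We work on a word RAM with words of
$\Omega(\log(m+n))$ bits. The first and last row of each column are
given, and two entries of the same row can be compared in constant time.
Logarithms are binary, and $\alpha$ is the inverse Ackermann function.

Aggarwal, Klawe, Moran, Shor and Wilber~\cite{smawk} found the row
minima of a fully defined matrix in $O(m+n)$ time. Aggarwal and
Klawe~\cite{ak} considered staircase matrices, in which the first rows of
the columns are also monotone, and Klawe and Kleitman~\cite{kk} obtained
$O(n\alpha(n))$ time for these. (In this and the next paragraph we take
$m=\Theta(n)$.)

Klawe~\cite{klawe} proved that finding the row minima of a totally
monotone $2n\times n$ v-matrix requires the evaluation of
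$\Omega(n\alpha(n))$ entries in the worst case. For skyline matrices she
gave one algorithm using $O(n\alpha(n))$ comparisons and another using
$O(n\log\log n)$ time. For v-matrices the best deterministic bound we
know of is $O(n\log n)$, which follows by applying~\cite{smawk} at each
node of a segment tree. Chan~\cite{chan} made substantial progress using
randomization. He obtained linear expected time for staircase matrices
with the stronger Monge property, and for totally monotone v-matrices an
expected time that exceeds $n\alpha(n)$ only by iterated-logarithm
factors. Whether Klawe's lower bound can be attained, even with
randomization, has remained open.

The corresponding geometric problem is to construct the lower envelope of
$n$ line segments. The envelope has $\Theta(n\alpha(n))$ edges in the
worst case~\cite{hs,ws}, and Hershberger~\cite{hershberger} showed how to
compute it in $O(n\log n)$ time.

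\paragraph{Our results.}
We give a deterministic algorithm that finds the row minima of a totally
monotone v-matrix in
$$O(m+n\alpha(m))$$
time, matching Klawe's lower bound. On skyline matrices we obtain optimal
$O(m+n)$ time. Both results follow from an algorithm for a slightly more
general covering problem, defined in Section~\ref{sec:covers}.

In Section~\ref{sec:summary} we develop the main tool, a data structure
that maintains the exact minima only in selected rows. Between two such
rows it keeps a bag of candidates, which may grow without being
examined. When a bag has to be divided, we use a linear number of
comparisons to divide it so finely that at least half of its columns fit
in bags of small size. The cost of examining these columns again can be
charged to the rows. Thus a new column pays only for a constant number
of comparisons.

In Section~\ref{sec:comparisons} we use the structure to obtain our
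bounds on the number of comparisons. In Section~\ref{sec:time} we turn
them into bounds on the running time. There we also show that the lower
envelope of $n$ segments, sorted by slope and by endpoints, can be
constructed in $O(n\alpha(n))$ time.

Several of our ingredients are known. The scan used to divide a bag is
the column reduction of~\cite{smawk}, run on a partition of the rows that
is refined during the scan. Creating boundaries on-line, when a class has
received enough items, is a technique from distribution
sorting~\cite{frigo,at}, and Ding~\cite{ding} uses a related walk in a
binary tree to locate crossings in full matrices. Our decomposition of
intervals is of the kind introduced by Yao~\cite{yao} and by Alon and
Schieber~\cite{as}. Precomputed decision trees were used for matrix
searching by Larmore~\cite{larmore}.

\section{Covers}
\label{sec:covers}

\paragraph{Instances.}
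An \emph{instance} has a set $X$ of \emph{positions}, with
$\{0,1,\dots,m\}\subseteq X\subseteq[0,m]$, and columns numbered
$1,\dots,n$. Each column is defined on a closed interval of positive
length with integer endpoints, its \emph{domain}. At each position the
columns defined there are totally ordered, and we say that a column
\emph{beats} those that follow it. We assume the following for all columns
$j<k$ and all positions $x<y$ in both domains:
\begin{equation}
\label{eq:tm}
\mbox{if $k$ beats $j$ at $x$, then $k$ beats $j$ at $y$.}
\end{equation}
Equivalently, if $j$ beats $k$ at $y$, then $j$ beats $k$ at $x$. Hence
(\ref{eq:tm}) is preserved if we reverse both the positions and the
columns. A totally monotone v-matrix satisfies (\ref{eq:tm}) when smaller
entries beat larger ones and ties go to the smaller column. Our
algorithms compare columns only at integer positions. An instance is a
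\emph{skyline} if all domains end at $m$.

Let $C$ be a set of columns that are all defined on an interval $I$. The
\emph{winner} $\sigma(x)$ at a position $x\in I$ is the column of $C$ that
beats all the others at $x$. By (\ref{eq:tm}), $\sigma$ is nondecreasing.
In particular, the positions where a given column wins are consecutive.

The unit intervals $[t,t+1]$ are called \emph{slabs}. A \emph{cover}
gives for each slab $S$ a list of columns defined on all of $S$. At each
position of $S$, the winner among all columns defined on all of $S$ must
be in the list. The \emph{size} of the cover is the total length of the
lists. Our goal is to find a small cover.

\paragraph{Pieces.}
A \emph{piece} $(j,J)$ is a column $j$ restricted to a subinterval $J$ of
its domain with integer endpoints. A collection of pieces is
\emph{sufficient} if, whenever $j$ wins at some position of a slab $S$
among the columns defined on all of $S$, it contains a piece $(j,J)$
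with $S\subseteq J$. The unrestricted columns form a sufficient
collection, and a sufficient collection in which all intervals are slabs
is a cover.

We will use two operations that preserve sufficiency. First, we may
replace a piece $(j,J)$ by pieces of $j$ whose intervals have union $J$.
Second, suppose that we select some integer positions, and a group of
pieces of distinct columns whose endpoints are all selected. The group
forms an instance in which the selected positions play the role of the
integers, and we may replace the group by a cover of that instance. The
reason is that a column that wins among all columns also wins within the
group.

Finally, we need the result for full matrices.

\begin{lemma}[Aggarwal et al.~\cite{smawk}]
\label{lem:smawk}
Given a sorted list of $\ell$ columns and a sorted list of $p$ integer
positions at which they are all defined, the winners at these positions
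can be found in $O(\ell+p)$ time.
\end{lemma}

Suppose that $\ell$ pieces have the same interval $[c_0,c_p]$, and that we
are given integers $c_0<c_1<\dots<c_p$. By Lemma~\ref{lem:smawk} we can find
all $\sigma(c_i)$ and assign to $[c_{i-1},c_i]$ the columns $j$ with
$\sigma(c_{i-1})\leq j\leq\sigma(c_i)$. We call this \emph{distributing}
the pieces. It preserves sufficiency, takes $O(\ell+p)$ time, and results
in at most $\ell+p$ pieces.

\section{Summaries}
\label{sec:summary}

In this section and the next we count only comparisons. All other
computation is easily done in polynomial time. An interval is
\emph{dyadic} if it has the form $[a2^h,(a+1)2^h]$ for integers
$a,h\geq0$.

\paragraph{Structure.}
Let $I$ be an interval with integer endpoints and $C$ a set of columns
defined on all of $I$. We let $C$ contain a dummy column $0$ that is
beaten by every other column everywhere. This is consistent with
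(\ref{eq:tm}), and the dummy is omitted from all output. A \emph{summary}
of $C$ on $I$ consists of integer \emph{checkpoints}
$c_0<c_1<\dots<c_p$, where $I=[c_0,c_p]$, their winners $\sigma(c_i)$,
and a \emph{bag} $B_i\subseteq C$ for each \emph{gap} $[c_{i-1},c_i]$.
The invariant is that
\begin{equation}
\label{eq:inv}
\sigma(x)\in B_i\cup\{\sigma(c_{i-1}),\sigma(c_i)\}
\quad\mbox{for all positions }x\in[c_{i-1},c_i].
\end{equation}
Initially $C$ contains only the dummy, and there is one gap with an empty
bag.

Let $K=256$. A gap of length one has infinite \emph{capacity}. A longer
gap $[c,c']$ has capacity $K\sqrt d$, where $d$ is the largest power of two
that divides $c$ and is at most $c'-c$. Thus every capacity is at least
$K$, and a dyadic gap of length $2^h>1$ has capacity $K2^{h/2}$. The
\emph{excess} of a gap is the amount, if any, by which the size of its bag
exceeds its capacity. We use the potential
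$$\Phi=(\mbox{number of gaps})+\gamma\cdot(\mbox{total excess}),$$
where the constant $\gamma$ is fixed below.

\paragraph{Insertion.}
Suppose that a column $j\notin C$, defined on all of $I$, is added to $C$.
Call a checkpoint $c$ \emph{left} if $\sigma(c)<j$, and \emph{right}
otherwise. The left checkpoints precede the right ones. The new winner
function is nondecreasing and differs from $\sigma$ only where it equals
$j$. So if $j$ wins at a left checkpoint, it wins at all later left
checkpoints, and if it wins at a right checkpoint, it wins at all earlier
right ones. We therefore compare $j$ with the winners of the left
checkpoints from right to left, and with those of the right checkpoints
from left to right. Each search stops when $j$ is beaten. This finds all
checkpoints at which $j$ wins.

If there are none, $j$ can win only after all left checkpoints and before
all right ones. We add $j$ to the bag of the gap between the two kinds of
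checkpoints. If there is no such gap, $j$ wins nowhere.

Otherwise $j$ wins at consecutive checkpoints $c_u,\dots,c_v$, and hence
everywhere between them. We add the old winner of $c_u$ to the bag of the
gap that ends at $c_u$, and the old winner of $c_v$ to the bag of the gap
that starts at $c_v$, if these gaps exist. We then make $j$ the winner of
$c_u$ and $c_v$. If $u<v$, we replace everything between these checkpoints
by one gap with an empty bag. Since $j$ does not win at or before
$c_{u-1}$, nor at or after $c_{v+1}$, the invariant is maintained.

The number of comparisons is at most four plus the decrease in the number
of gaps, and at most two entries are added to bags. The amortized cost is
thus at most $4+2\gamma$.

\paragraph{Refinement.}
Next we show how to create a checkpoint at a given integer $x$ in the
interior of a gap $G=[c,c']$. Let $D$ consist of the bag of $G$ together
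with $\sigma(c)$ and $\sigma(c')$, and let $\ell=|D|$. By (\ref{eq:inv}),
all winners in $G$ belong to $D$. We will replace $G$ by $O(\ell)$ gaps
with total excess at most $\ell/2$. To choose them, we first scan $D$ to
find out roughly where its columns can win.

The scan maintains a partition of $G$ into intervals called \emph{cells}.
Let $L$ be the smallest power of two with $L\geq\ell^2$. Each of the two
parts $[c,x]$ and $[x,c']$ is initially partitioned as follows. If the part
contains dyadic intervals of length $L$, their union is one \emph{wide}
cell. The rest of the part is divided into maximal dyadic intervals. These
are shorter than $L$, and there are at most two of each length. Hence the
number of initial cells is at most
$$2(2\log L+1)\leq 8\log\ell+6.$$

We process the columns of $D$ in increasing order, using a stack. Each
column $j$ on the stack has a cell boundary $b(j)<c'$ such that $j$ does
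not win at any position of $G$ before $b(j)$. These boundaries increase
strictly from the bottom of the stack to the top. To process a column
$k$, we repeat the following until $k$ has been pushed or discarded. If
the stack is empty, we push $k$ with $b(k)=c$. Otherwise let $j$ be the top
column, let $[b(j),y]$ be the current cell that starts at $b(j)$, and
compare $j$ and $k$ at $y$.
\begin{itemize}
\item If $j$ beats $k$, then by (\ref{eq:tm}) $k$ does not win at or before
$y$. We discard $k$ if $y=c'$, and otherwise push it with $b(k)=y$.
\item If $k$ beats $j$, then by (\ref{eq:tm}) $j$ can win only in
$[b(j),y]$. We pop $j$ and \emph{assign} it to this cell. If the cell is not
wide, has length greater than one, and has now been assigned eight
columns, we replace it by its two halves. The eight columns remain
assigned to the old cell.
\end{itemize}
Each comparison leads to a push, a pop or a discard, so the scan uses at
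most $2\ell$ comparisons. At most $\ell/8$ cells are halved. The final
number of cells, and therefore also the final size of the stack, is at
most
\begin{equation}
\label{eq:cells}
\ell/8+8\log\ell+6.
\end{equation}

We keep only some of the halvings. Consider all cells that existed during
the scan. The \emph{weight} of such a cell is the number of columns
assigned to it or to cells contained in it. A cell of length $2^h$ is
\emph{heavy} if it was halved and has weight greater than $K2^{h/2}$.
Starting from the initial cells, we repeatedly \emph{expand} a heavy cell
into its two halves, until no heavy cell is left in the partition. The
resulting cells are the new gaps. Note that $x$ is one of the new
checkpoints.

The weight of each new gap is at most its capacity. This is trivial for a
gap of length one. A longer wide gap has capacity at least
$K\sqrt L\geq\ell$. Any other gap is dyadic. Either it was never halved and
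has weight less than eight, or it was halved and is not heavy.

We call a column \emph{exceptional} if it remains on the stack or was
assigned to an expanded cell. Heavy cells of the same length have disjoint
interiors, so at most $\ell/(K2^{h/2})$ of them have length $2^h$. Since
$\sum_{h\geq1}2^{-h/2}<3$, at most $24\ell/K$ columns were assigned to
expanded cells. If $\ell\geq K$, it follows from (\ref{eq:cells}) that the
number of exceptional columns is at most
$$24\ell/256+\ell/8+8\log\ell+6\leq\ell/2.$$

We now find the winners at the new checkpoints by applying
Lemma~\ref{lem:smawk} to $D$. The bag of a new gap $[y,z]$ consists of the
columns $j\in D$ with $\sigma(y)<j<\sigma(z)$ that are either exceptional
or assigned to a cell contained in $[y,z]$. To verify (\ref{eq:inv}),
suppose that $j$ wins at an interior position of $[y,z]$ and differs from
$\sigma(y)$ and $\sigma(z)$. Then $\sigma(y)<j<\sigma(z)$, and $j$ was not
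discarded. If $j$ is not exceptional, it was assigned to an unexpanded
cell containing that position. Such a cell lies within one new gap, which
must be $[y,z]$. Thus $j$ is in the bag.

Each column is put in at most one new bag, and $\sigma(c)$ and $\sigma(c')$
are put in none. So the total size of the bags does not increase. The
columns of a bag that are not exceptional are counted in the weight of its
gap. Hence the total excess of the new gaps is at most the number of
exceptional columns, which is at most $\ell/2$ when $\ell\geq K$. When
$\ell<K$ there is no excess at all.

The number of comparisons plus the number of new gaps is at most
$\beta\ell$ for an absolute constant $\beta$. We set $\gamma=2\beta$. If $G$
had capacity $q$, its excess was at least $\ell-2-q$. The amortized cost of
the refinement is therefore at most
$$\beta\ell+\gamma\ell/2-\gamma(\ell-2-q)=\gamma(q+2).$$

\begin{lemma}
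\label{lem:summary}
A column can be inserted in a summary with $O(1)$ amortized comparisons,
adding at most two entries to the bags. A checkpoint can be created at any
integer inside a gap of capacity $q$ with $O(q)$ amortized comparisons,
without increasing the total size of the bags.
\end{lemma}

\noindent
\emph{Remarks.} A summary can be \emph{cut} at an interior checkpoint into
two summaries of the same set of columns, one on each side. This needs no
comparisons and leaves the total potential unchanged.

\section{Comparisons}
\label{sec:comparisons}

We first use summaries to solve two special cases with a linear number of
comparisons. We then reduce the general problem to these cases.

\paragraph{Skylines.}
We start with a summary on $[0,m]$ and consider $t=0,1,\dots,m-1$ in turn.
At the start of step $t$ we have a summary on $[t,m]$. We insert the columns
whose domains start at $t$, and make $t+1$ a checkpoint if it is not one
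already. The first gap is now the slab $[t,t+1]$. We output its bag and its
two winners as the list of the slab, and remove the gap. By (\ref{eq:inv})
this gives a cover. Each bag entry is output at most once, so the size of
the cover is at most $2n+2m$.

The gap refined in step $t$ starts at $t$. For $t>0$ its capacity is at
most $K2^{h/2}$, where $2^h$ is the largest power of two dividing $t$. For
$t=0$ it is at most $K\sqrt m$. By Lemma~\ref{lem:summary} the total number
of comparisons is
$$O\Bigl(n+\sqrt m+\sum_{h\geq0}\frac m{2^h}\,2^{h/2}\Bigr)=O(m+n).$$
By reversing positions and columns, we get the same bounds for instances
in which all domains start at $0$.

\paragraph{Dyadic pieces.}
Suppose that we have a sufficient collection of $N$ pieces with dyadic
intervals in $[0,2^H]$, where the intervals of any one column have disjoint
interiors. We process the dyadic intervals top-down, starting with an
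initial summary on $[0,2^H]$. At an interval $I$ we insert the columns that
have a piece with interval exactly $I$. None of them is in the summary
already, and all of them are defined on $I$. If $I$ is a slab, we output
its bag and its two winners. Otherwise we make the midpoint of $I$ a
checkpoint, cut the summary there, and continue in the two halves.

The summary that reaches a slab represents exactly the columns with a
piece containing that slab. We thus obtain a cover, and its size is at
most $2N+2^{H+1}$. A refinement at an interval of length $2^h$ concerns a
gap of capacity at most $K2^{h/2}$. So the number of comparisons is
$$O\Bigl(N+\sum_{h=1}^H2^{H-h}\,2^{h/2}\Bigr)=O(N+2^H).$$

\paragraph{General domains.}
We use the following version of Ackermann's function, where $A_t^{(i)}$
denotes the $i$-fold iterate of $A_t$:
$$A_0(a)=a+1,\qquad A_{t+1}(a)=A_t^{(a+1)}(a+1).$$
Let $\alpha(m)$ be the least $t$ with $A_t(0)>m$. This agrees with the other
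standard definitions up to an additive constant.

We define a rooted tree $T_t(a)$ on the integers $a,\dots,A_t(a)-1$. The
tree $T_0(a)$ is the single node $a$. The tree $T_{t+1}(a)$ has root $a$ and
the subtrees $T_t(A_t^{(i)}(a+1))$ for $i=0,\dots,a$. By induction, $T_t(a)$
has depth at most $t$, each node is smaller than its children, and a node
$v$ has at most $v+1$ children. Let $H=\lfloor\log m\rfloor+1$, so that
$m<2^H\leq2m$ and $H\leq m$. Let $T$ be the part of $T_{\alpha(m)}(0)$ on the
nodes $0,\dots,H$.

Consider a column with domain $[s,e]$. Let $h\leq H$ be the largest integer
such that $[s,e]$ contains a multiple of $2^h$. There is only one such
multiple $z$: for $h<H$ this follows from the maximality of $h$, and for
$h=H$ from $e<2^H$. Let $0=a_0<a_1<\dots<a_r=h$ be the path from the root of
$T$ to $h$. Let $s_i$ be $s$ rounded up, and $e_i$ be $e$ rounded down, to a
multiple of $2^{a_i}$. Then
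$$s=s_0\leq s_1\leq\dots\leq s_r=z=e_r\leq\dots\leq e_1\leq e_0=e.$$
We cut the domain at these points. This gives at most $2\alpha(m)$ pieces of
positive length. A piece on $[s_i,s_{i+1}]$ starts at a multiple of
$2^{a_i}$ and is a suffix of a dyadic interval of length $2^{a_{i+1}}$.
Symmetrically, a piece on $[e_{i+1},e_i]$ ends at a multiple of $2^{a_i}$ and
is a prefix of such an interval.

We group the pieces by the edge $(a,a')$ of $T$ that produced them, by the
dyadic interval of length $2^{a'}$ that contains them, and by their side of
$z$. When the multiples of $2^a$ are taken as the integer positions, each
group is a skyline or a reversed skyline, and its slabs are dyadic
intervals of length $2^a$. The total number of slabs in all groups is at
most
$$2\sum_{a\geq0}(a+1)\,2^{H-a}=8\cdot2^H\leq16m.$$
We replace each group by a cover computed with the skyline algorithm. This
takes $O(m+n\alpha(m))$ comparisons and leaves a sufficient collection of
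$O(m+n\alpha(m))$ dyadic pieces. The intervals of any one column have
disjoint interiors, so we can finish with the algorithm for dyadic pieces.

\begin{theorem}
\label{thm:comparisons}
A cover of size $O(m+n\alpha(m))$ can be found deterministically with
$O(m+n\alpha(m))$ comparisons. For a skyline both bounds are $O(m+n)$.
\end{theorem}

\noindent
\emph{Remarks.} The skyline algorithm is on-line, in the sense that it
outputs the list of $[t,t+1]$ without looking at any column that starts
after $t$. Note also that summaries are used twice in the general case.
The second use lets us pass from dyadic pieces of all lengths to slabs at
constant cost per piece.

\section{Running time}
\label{sec:time}

A direct implementation of a summary has to search and sort column
numbers, which we cannot afford. We therefore reduce the problem to
instances so small that the algorithm of Theorem~\ref{thm:comparisons} can
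be tabulated.

\paragraph{Removing long pieces.}
We may assume that $m$ exceeds a suitable constant. Let
$b=\lceil\log^2m\rceil$, and divide $[0,m]$ into \emph{blocks} of $b$ slabs,
the last of which may be shorter. We cut each domain at the first and the
last multiple of $b$ that it contains, if any. This gives at most two
\emph{short} pieces, each within one block, and at most one \emph{long}
piece, which is a union of full blocks. We claim that the long pieces can
be replaced by $O(m+n)$ pieces on single slabs in $O(m+n)$ time.

We first replace each long piece by two possibly overlapping pieces whose
common length is $b$ times a power of two. The required rounded logarithms
are read from a table. Only $O((m/b)\log m)$ different intervals can now
occur. We then perform three rounds of distribution, as described after
Lemma~\ref{lem:smawk}. Before each round we use bucket sorting to group the
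pieces by interval, to sort each group by column, and to remove
duplicates.

In the first round we distribute the pieces of each interval over
$O(\log m)$ subintervals that are dyadic when measured in blocks. In the
second round we distribute the pieces of each such dyadic interval over its
blocks. In the third round we distribute the pieces of each block over its
slabs. The three rounds use a total of $O((m/b)\log^2m)$, $O((m/b)\log m)$
and $O(m)$ subintervals, respectively. Each of these numbers is $O(m)$, which
proves the claim.

The short pieces form one instance per block, with at most $2n$ columns in
total. We number the columns of each instance consecutively and apply the
same reduction to it, now with blocks of $b'=\lceil\log^2b\rceil$ slabs. After
$O(m+n)$ time in total, we are left with $O(m/b')$ instances that have at
most $b'=O((\log\log m)^2)$ slabs each and at most $4n$ columns together. If
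the original instance is a skyline, then so is each of these, because every
short piece ends at the end of its block.

\paragraph{Small instances.}
We divide the columns of each remaining instance into groups of $b'$
columns, and possibly one smaller group. It suffices to find a cover for
each group. The \emph{shape} of a group consists of its number of slabs and
the sequence of its domains. A shape can be encoded in $O(b'\log b')$ bits,
which fit in one word.

For a fixed shape, the algorithm of Theorem~\ref{thm:comparisons} is a
decision tree of depth $O(b'\alpha(b'))=O(b'\log b')$ with a cover at each
leaf. We use the skyline algorithm when the shape is a skyline. We construct
the tree by running the algorithm on every sequence of answers. A run that
exceeds the comparison bound or the polynomial time bound is abandoned, since
no valid instance produces it. Constructing the trees for all shapes takes
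$2^{O(b'\log b')}=m^{o(1)}$ time.

For a group of $\ell$ columns we now compute the shape, follow its tree, and
copy the cover from the leaf. This takes $O(b'+\ell\alpha(b'))$ time, or
$O(b'+\ell)$ time for a skyline. There are $O((m+n)/b')$ groups. Summing over
them, we obtain a cover of the original instance within the bounds of
Theorem~\ref{thm:comparisons}, now as bounds on time. A final bucket sort
puts each list in column order.

\paragraph{Row minima.}
Consider a totally monotone v-matrix, and take its rows as the positions.
Columns with only one defined entry are left out of the instance. A column
that is defined in row $t$ either ends in that row or is defined on the slab
$[t,t+1]$. So we find the minimum of row $t$ by scanning the columns that end
there and, unless $t$ is the last row, the list of that slab. The total time
for this is linear in $m+n$ and the size of the cover.

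\begin{theorem}
\label{thm:main}
The row minima of a totally monotone v-matrix with $m$ rows and $n$ columns
can be found deterministically in $O(m+n\alpha(m))$ time. For a skyline
matrix they can be found in $O(m+n)$ time.
\end{theorem}

\paragraph{Lower envelopes.}
Finally, consider $n$ nonvertical line segments. Suppose that we are given
the order of their slopes and the order of the $x$-coordinates of their
endpoints. We take the segments as columns, in order of nonincreasing slope.
We identify the at most $2n$ distinct endpoint coordinates with consecutive
integers, and let all real coordinates between them be positions as well. A
lower segment beats a higher one, and ties go to the smaller column. Then
(\ref{eq:tm}) holds.

In $O(n\alpha(n))$ time we obtain a cover. Inside a slab, the lower envelope
of the segments is the lower envelope of the lines through the listed
segments. Since the list is sorted by slope, the usual stack algorithm
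computes this envelope in time linear in the length of the list. The values
at the endpoint coordinates themselves are row minima.

\begin{theorem}
\label{thm:envelope}
Given $n$ nonvertical line segments, sorted by slope and by the
$x$-coordinates of their endpoints, their lower envelope can be constructed
deterministically in $O(n\alpha(n))$ time, assuming constant-time arithmetic
on coordinates.
\end{theorem}

\noindent
\emph{Remarks.} By Klawe's lower bound~\cite{klawe}, the first bound of
Theorem~\ref{thm:main} is optimal for $2n\times n$ matrices. The second bound
is linear, and it applies in particular to staircase matrices.
Theorem~\ref{thm:envelope} is optimal in the worst case, since the output can
have $\Omega(n\alpha(n))$ edges~\cite{ws}.

\begin{thebibliography}{99}

\bibitem{ak}
A.~Aggarwal and M.~Klawe.
\newblock Applications of generalized matrix searching to geometric
algorithms.
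\newblock {\em Discrete Applied Mathematics}, 27:3--23, 1990.

\bibitem{smawk}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~W. Shor, and R.~Wilber.
\newblock Geometric applications of a matrix-searching algorithm.
\newblock {\em Algorithmica}, 2:195--208, 1987.

\bibitem{as}
N.~Alon and B.~Schieber.
\newblock Optimal preprocessing for answering on-line product queries.
\newblock Technical Report 71/87, Tel Aviv University, 1987.

\bibitem{at}
L.~Arge and M.~Thorup.
\newblock {RAM}-efficient external memory sorting.
\newblock In {\em Proc. International Symposium on Algorithms and
Computation}, LNCS 8283, 2013.

\bibitem{chan}
T.~M. Chan.
\newblock ({N}ear-)linear-time randomized algorithms for row minima in {M}onge
partial matrices and related problems.
\newblock In {\em Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2021.

\bibitem{ding}
X.~Ding.
\newblock Optimal deterministic parallel search in totally monotone matrices.
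\newblock arXiv:2612.46010.

\bibitem{frigo}
M.~Frigo, C.~E. Leiserson, H.~Prokop, and S.~Ramachandran.
\newblock Cache-oblivious algorithms.
\newblock In {\em Proc. IEEE Symposium on Foundations of Computer Science},
1999.

\bibitem{hs}
S.~Hart and M.~Sharir.
\newblock Nonlinearity of {D}avenport--{S}chinzel sequences and of generalized
path compression schemes.
\newblock {\em Combinatorica}, 6:151--177, 1986.

\bibitem{hershberger}
J.~Hershberger.
\newblock Finding the upper envelope of $n$ line segments in {$O(n\log n)$}
time.
\newblock {\em Information Processing Letters}, 33:169--174, 1989.

\bibitem{klawe}
M.~M. Klawe.
\newblock Superlinear bounds for matrix searching problems.
\newblock {\em Journal of Algorithms}, 13:55--78, 1992.
\newblock Also Technical Report 90-26, University of British Columbia, 1990.

\bibitem{kk}
M.~M. Klawe and D.~J. Kleitman.
\newblock An almost linear time algorithm for generalized matrix searching.
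\newblock {\em SIAM Journal on Discrete Mathematics}, 3:81--97, 1990.

\bibitem{larmore}
L.~L. Larmore.
\newblock An optimal algorithm with unknown time complexity for convex matrix
searching.
\newblock {\em Information Processing Letters}, 36:147--151, 1990.

\bibitem{ws}
A.~Wiernik and M.~Sharir.
\newblock Planar realizations of nonlinear {D}avenport--{S}chinzel sequences by
segments.
\newblock {\em Discrete \& Computational Geometry}, 3:15--47, 1988.

\bibitem{yao}
A.~C. Yao.
\newblock Space-time tradeoff for answering range queries.
\newblock In {\em Proc. ACM Symposium on Theory of Computing}, 1982.

\end{thebibliography}
\end{document}
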